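\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Int}{\operatorname{Int}}

\title{No-$k$-equal configuration spaces are not homotopy invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The no-$k$-equal configuration space of a manifold consists of the $n$-tuples of points in which no $k$ entries coincide. For $k=2$, Longoni and Salvatore showed that its homotopy type is not determined by that of the manifold. We settle the corresponding question for every $k\geq 3$. If $n\geq 3k$, the spaces belonging to the homotopy equivalent lens spaces $L(7,1)$ and $L(7,2)$ are not homotopy equivalent, and their universal covers differ even rationally. If $n\leq 2k-3$, the space is a homotopy invariant of closed smooth manifolds.
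\end{abstract}

\maketitle

The first section describes the problem and what was known about it. The theorems are stated in Section~\ref{sec:statements}, and the proofs do not depend on the first section.

\section{Background}

For a space $M$ and integers $n\geq 1$ and $k\geq 2$, put
\[
C^k_n(M)=\{(x_1,\dots,x_n)\in M^n \;:\; \text{no $k$ of the $x_i$ are equal}\}.
\]
The case $k=2$ is the usual ordered configuration space. For Euclidean $M$, the spaces with $k\geq 3$ arose in work of Bj\"orner, Lov\'asz and Yao on decision trees \cite{BLY}. Their homology was computed by Bj\"orner and Welker \cite{BW}, and their cohomology rings are described by Dobrinskaya and Turchin \cite{DT}, who build on work of Baryshnikov. For more general $M$, see Kallel--Saihi \cite{KS} on homotopy groups and Petersen \cite{Pe} on cohomology.

A homotopy equivalence $M\to N$ does not induce a map $C^k_n(M)\to C^k_n(N)$, because it may identify points. It does induce a homotopy equivalence between the subsets that were removed from $M^n$ and $N^n$. For closed manifolds, duality then shows that the homology groups of $C^k_n(M)$ depend only on the homotopy type of $M$. The \emph{homotopy invariance problem} asks whether this is also true of the homotopy type of $C^k_n(M)$.

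For $k=2$ the problem has a substantial literature. Levitt \cite{Le} proved invariance of the loop space, and Aouina and Klein \cite{AK} proved invariance after sufficiently many suspensions. Campos--Willwacher \cite{CW} and Idrissi \cite{Id} proved invariance of the real homotopy type for simply connected manifolds. In general the answer is negative. Longoni and Salvatore \cite{LS} separated the configuration spaces of $L(7,1)$ and $L(7,2)$ by a Massey product of $2$-dimensional classes in the universal cover. Miller \cite{Mi} studied these products for other lens spaces.

\subsection*{Focus of this paper}

We are concerned with $k\geq 3$, where as far as we know the problem has been open. The existing evidence favors invariance. The first case, $n=k$, is the complement of the thin diagonal. If $k$ is an odd prime, a theorem of Straus, published with a new proof by Schultz \cite[Theorem~2.3]{Sc}, says that even the quotient of this complement by the cyclic group is a homotopy invariant.

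Furthermore, the obstruction of Longoni and Salvatore is not available. For a lens space and $k\geq 3$, the removed set has codimension at least $6$. The universal cover of $C^k_n(M)$ therefore has no cohomology in degree $2$, and the projection to the first two coordinates does not land in $C^2_2(M)$.

We shall show that invariance fails nevertheless. The starting point is that $k-1$ coincident points cannot be joined by any other point, so they behave like one point of an ordinary configuration. Three such clusters are enough to carry a Massey product.

\section{Statements of main results}\label{sec:statements}

Recall that $\gamma\in\pi_j(X)$ is a \emph{Gottlieb element} \cite{Go} if there is a map $S^j\times X\to X$ which restricts to $\gamma$ on $S^j\times\{*\}$ and to the identity on $\{*\}\times X$. For connected CW complexes, the existence of a nonzero Gottlieb element in $\pi_j$ depends only on the homotopy type.

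\begin{thm}\label{thm:gottlieb}
Let $k\geq 3$ and $n\geq 3k$, and let $W$ be the universal cover of $C^k_n(L(p,q))$. The following are equivalent:
\begin{enumerate}
\item[(i)] $q\equiv\pm1 \pmod p$;
\item[(ii)] $\pi_3(W)$ contains a nonzero Gottlieb element;
\item[(iii)] $\pi_3(W_\Q)$ contains a nonzero Gottlieb element, where $W_\Q$ is the rationalization of $W$.
\end{enumerate}
\end{thm}

Some lower bound on $n$ is necessary, by the following result.

\begin{thm}\label{thm:positive}
Let $M$ and $N$ be homotopy equivalent closed connected smooth manifolds. If $n\leq 2k-3$, then $C^k_n(M)$ and $C^k_n(N)$ are homotopy equivalent.
\end{thm}

Theorem~\ref{thm:gottlieb} is the main result. Theorem~\ref{thm:positive} is a general position argument of a known type. We do not decide the cases $2k-2\leq n\leq 3k-1$.

\subsection*{Application to the homotopy invariance problem}

The lens spaces $L(p,q)$ and $L(p,1)$ are homotopy equivalent exactly when $q$ or $-q$ is a square modulo $p$. They are diffeomorphic exactly when $q\equiv\pm1$. Since $2\equiv 3^2\pmod 7$, Theorem~\ref{thm:gottlieb} has the following consequence.

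\begin{cor}\label{cor:main}
For every $k\geq 3$ and $n\geq 3k$, the spaces $C^k_n(L(7,1))$ and $C^k_n(L(7,2))$ are not homotopy equivalent, although $L(7,1)\simeq L(7,2)$. Their universal covers have different rational homotopy types.

More generally, $C^k_n(L(p,q))\simeq C^k_n(L(p,1))$ only if the two lens spaces are diffeomorphic.
\end{cor}

Together with \cite{LS}, this shows that there is no $k\geq 2$ for which all the spaces $C^k_n$ are homotopy invariants of closed manifolds. The homotopy orbit space of $C^k_n$ under any group of coordinate permutations has a universal cover homotopy equivalent to that of $C^k_n$. Hence the corollary holds for these orbit spaces too.

\subsection*{Overview of the paper}

Section~\ref{sec:prelim} contains the computations we need for ordinary configurations of two and three points, and for $W$ in low degrees. In Section~\ref{sec:clusters} we construct a Massey product in $W$, evaluate it on an explicit family of configurations, and prove Theorem~\ref{thm:gottlieb}. Theorem~\ref{thm:positive} is proved in Section~\ref{sec:few}, and Section~\ref{sec:final} discusses what remains open.

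\section{Preliminary computations}\label{sec:prelim}

In this section and the next, cohomology has real coefficients. We use the same letter for a closed form and its class. If $a,b,c$ are closed forms with $ab=d\xi$ and $bc=d\eta$, then $\xi c-(-1)^{|a|}a\eta$ represents an element of the Massey product $\langle a,b,c\rangle$. This product is a coset of $aH^*+H^*c$ in the appropriate degree. It agrees with the Massey product defined by singular cochains, so it is natural for continuous maps.

Let $p\geq 2$, and let $q$ be prime to $p$. For $t\in\R$, define a rotation of $S^3\subset\mathbb C^2$ by
\[
\zeta^t(z_1,z_2)=(e^{2\pi i t/p}z_1,\;e^{2\pi i qt/p}z_2).
\]
The group $G=\{\zeta^g: g\in\Z\}$ acts freely, with quotient $L(p,q)$. We also regard $S^3$ as the group of unit quaternions $z_1+z_2j$. For a short vector $w\in\R^3$, we write $x\oplus w=\exp(w)\,x$.

\subsection*{Two and three points}

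Let $F\subset (S^3)^2$ and $Y\subset (S^3)^3$ be the sets of pairs and triples whose entries lie in distinct $G$-orbits. Thus $F$ is the complement of the disjoint submanifolds $\Delta_g=\{(x,\zeta^gx)\}$. On both $F$ and $Y$, let $\iota$ be the pullback of the volume class of $S^3$ by the first coordinate.

For $1\leq g\leq p$ and $0<q<p$, put
\[
A_g=F\cap\{(x,\zeta^tx)\;:\;x\in S^3,\ g-1<t<g\}.
\]
This is a properly embedded $4$-dimensional submanifold of $F$, oriented by the coordinates $(x,t)$. Let $a_g\in H^2(F)$ be its Poincar\'e dual.

\begin{lem}\label{lem:FY}
\begin{enumerate}
\item[(i)] $H^*(F)=\R\oplus H^2(F)\oplus\R\iota\oplus\iota H^2(F)$, and multiplication by $\iota$ is injective on $H^2(F)$. The classes $a_1,\dots,a_p$ span $H^2(F)$, and the only relation among them is $\sum a_g=0$.
\item[(ii)] For small $\varepsilon>0$, there is a class $\omega\in H^2(F)$ whose pullback under the map $S^3\times S^2\to F$, $(x,w)\mapsto(x,x\oplus\varepsilon w)$, is the volume class of $S^2$.
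\item[(iii)] $H^6(Y)=0$ and $H^7(Y)=\iota H^4(Y)$.
\end{enumerate}
\end{lem}

\begin{proof}
The projections $F\to S^3$ and $Y\to F$ are fiber bundles over simply connected bases. Their fibers are $S^3$ with $p$ and $2p$ points removed, so they have the homotopy types of wedges of $2$-spheres. Both bundles have sections, obtained by adding a point close to the first one. Hence the Serre spectral sequences collapse and the Leray--Hirsch theorem applies.

In the fiber of $F$ over $(1,0)$, the $A_g$ cut out the $p$ arcs joining consecutive punctures on a great circle. The duals of these arcs span $H^2$ of the fiber, subject only to the relation that their sum is zero. This proves (i), and (iii) follows from (i) and Leray--Hirsch. Exactly one end of the first arc lies at the puncture $(1,0)$, so in (ii) we may take $\omega=\pm a_1$.
\end{proof}

For $L(7,2)$, the next result is the computation of Longoni and Salvatore \cite{LS}; see also \cite{Mi}. We give their argument for general $p$ and $q$.

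\begin{prop}\label{prop:LS}
If $2\leq q<p/2$, there are classes $a,b,c,m\in H^2(F)$ such that $\iota m\in\langle a,b,c\rangle$ and $m$ is not a linear combination of $a$ and $c$.
\end{prop}

\begin{proof}
Choose $h$ with $0<h<p$ and $qh\equiv 1\pmod p$. The hypothesis gives $p\geq5$ and $3\leq h\leq p-2$. We shall show that
\[
\pm\,\iota a_2\in\langle a_h,\;a_1,\;a_2+a_p\rangle .
\]
This suffices, since $a_h$, $a_2$ and $a_p$ are linearly independent by Lemma~\ref{lem:FY}(i).

Let $x=(z_1,z_2)$ and suppose that $\zeta^tx=\zeta^{t'}x$ with $t\not\equiv t'\pmod p$. Then $z_1=0$ and $qt\equiv qt'\pmod p$. On $A_1$, $A_2$, $A_p$ and $A_h$, the number $qt$ ranges modulo $p$ over the intervals
\[
(0,q),\qquad (q,2q),\qquad (-q,0),\qquad (1-q,1)
\]
respectively. Since $2q<p$, it follows that $A_1$ is disjoint from $A_2$ and $A_p$, and that
\[
A_h\cap A_1=\{((0,z),\,(0,e^{2\pi i s/p}z))\;:\;|z|=1,\ 0<s<1\}.
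\]
This intersection is transverse, because the two rotations involved act differently on the $z_1$-plane. It is the boundary of
\[
V=F\cap\{((r,z),\,(e^{2\pi i hs/p}r,\;e^{2\pi i s/p}z))\;:\;r\geq 0,\ r^2+|z|^2=1,\ 0<s<1\}.
\]
The orientable $3$-manifold $V$ is properly embedded in $F$, since its limit points for $s\to0$ and $s\to1$ lie in $\Delta_0$ and $\Delta_h$.

The interval $(0,1)$ is disjoint modulo $p$ from $(q,2q)$ and $(-q,0)$. So a point of $V$ can lie in $A_2$ or $A_p$ only if $z=0$. At such a point the first coordinate is rotated by the parameter $hs\in(0,h)$. Therefore $V\cap A_p$ is empty, and $V\cap A_2$ is the arc
\[
\{((1,0),\,\zeta^t(1,0))\;:\;1<t<2\}.
\]
This intersection is transverse, because the two rotations act differently on the $z_2$-plane.

By the usual description of Massey products in terms of intersections (see \cite{LS}), the dual of this arc belongs to $\langle a_h,a_1,a_2+a_p\rangle$ up to sign. The arc is the transverse intersection of $A_2$ with a fiber of $F\to S^3$, so its dual is $\pm\iota a_2$.
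\end{proof}

\subsection*{The universal cover in low degrees}

From now on let $k\geq 3$ and $n\geq k$, and put
\[
W=\{x\in(S^3)^n\;:\;\text{no $k$ coordinates lie in one $G$-orbit}\}.
\]
The complement $A$ of $W$ in $(S^3)^n$ has codimension $3k-3\geq6$. Hence $W$ is simply connected, so it is the universal cover of $C_n^k(L(p,q))$. Also $\pi_3(W)=\pi_3((S^3)^n)=\Z^n$. Let $\iota_1,\dots,\iota_n\in H^3(W)$ be the pullbacks of the volume class by the coordinates.

\begin{lem}\label{lem:low}
$H^{3k-5}(W)=0$, and $H^{3k-3}(W)$ is spanned by products of $k-1$ of the classes $\iota_i$.
\end{lem}

\begin{proof}
The set $A$ has dimension $d=3(n-k+1)$. It is a finite union of submanifolds $\Delta\cong(S^3)^{n-k+1}$, and the union $\Sigma$ of their pairwise intersections has dimension at most $d-3$. Hence
\[
H_{d-1}(A)\cong H_{d-1}(A,\Sigma)\cong\bigoplus_\Delta H_{d-1}(\Delta,\Delta\cap\Sigma)\cong\bigoplus_\Delta H_{d-1}(\Delta)=0 .
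\]
Also $H_{d+1}(A)=0$. By duality, $H^j((S^3)^n,W)=0$ for $j=3k-2$ and $j=3k-4$. So restriction from $(S^3)^n$ to $W$ is onto in degrees $3k-3$ and $3k-5$, and the lemma follows.
\end{proof}

\section{Clusters and Massey products}\label{sec:clusters}

Until the proof of Theorem~\ref{thm:gottlieb} at the end of this section, we assume that $n\geq3k$ and $2\leq q<p/2$. Fix closed $2$-forms $a,b,c$ on $F$ and a class $m$ as in Proposition~\ref{prop:LS}. Fix also a closed form $\omega$ as in Lemma~\ref{lem:FY}(ii).

If $\lambda$ is a form on $F$, we write $\lambda_{ij}$ for its pullback by the coordinates $(x_i,x_j)$. This is defined wherever $x_i$ and $x_j$ lie in different orbits. Forms on $Y$ are pulled back to open subsets of $W$ by $(x_1,x_2,x_3)$, with no change of notation.

\subsection*{Three cohomology classes}

Choose disjoint subsets $S_1,S_2,S_3\subset\{1,\dots,n\}$, each with $k-1$ elements, such that $i\in S_i$. Choose three further indices $1',2',3'$ outside these sets. For $i=1,2,3$, put
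\begin{align*}
N_i&=\{x\in W\;:\;x_l=x_i\text{ for all }l\in S_i\},\\
U_i&=\{x\in W\;:\;x_l\notin Gx_i\text{ for all }l\notin S_i\}.
\end{align*}
Then $N_i$ is a properly embedded oriented submanifold of codimension $3(k-2)$, and $U_i$ is open. The essential point is that
\[
N_i\subset U_i .
\]
Indeed, at a point of $N_i$ the orbit of $x_i$ already contains $k-1$ coordinates, so it can contain no other.

Let $\delta_i$ be a Thom form for $N_i$ whose support is closed in $W$ and contained in $U_i$. The product of $\delta_i$ with any form on $U_i$ extends by zero to $W$. The same holds for products of several $\delta_i$ with forms on the corresponding intersections. We may therefore define closed forms on $W$ by
\[
u_i=\delta_i\,\omega_{ii'},\qquad
X_1=u_1\,a_{12},\qquad X_2=u_2\,b_{12},\qquad X_3=u_3\,\omega_{13}\,c_{32}.
\]
The $u_i$ have degree $3k-4$, the forms $X_1$ and $X_2$ have degree $3k-2$, and $X_3$ has degree $3k$. They are analogs of the generators used in \cite{DT} for Euclidean space.

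Let $e\colon F\times S^2\to Y$ be the map
\[
e(x,y,w)=(x,\;y,\;x\oplus\varepsilon w),
\]
where $\varepsilon=\varepsilon(x,y)$ is a sufficiently small positive smooth function on $F$. Let $v$ denote the volume class of $S^2$. Then in cohomology
\begin{equation}\label{eq:e}
e^*a_{12}=a,\qquad e^*b_{12}=b,\qquad e^*\omega_{13}=v,\qquad e^*c_{32}=c .
\end{equation}
The third equation is Lemma~\ref{lem:FY}(ii). The fourth follows by moving the third point back to the first.

\begin{prop}\label{prop:massey}
There is a closed $4$-form $\sigma$ on $Y$ with the following properties.
\begin{enumerate}
\item[(i)] The Massey product $\langle X_1,X_2,X_3\rangle$ is defined in $H^*(W)$. It contains $\pm\iota_1\Omega$, where $\Omega$ is the class of $u_1u_2u_3\,\sigma$.
\item[(ii)] $e^*\sigma=v\,m'$ in cohomology, where $m'\in H^2(F)$ is not a linear combination of $a$ and $c$.
\end{enumerate}
\end{prop}

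\begin{proof}
Write $\psi=\omega_{13}c_{32}$, regarded as a form on $Y$. Since $H^4(F)=0$ and $H^6(Y)=0$, there are forms $\xi$ on $F$ and $\eta$ on $Y$ with
\[
d\xi=ab,\qquad d\eta=b_{12}\,\psi .
\]
The form $\rho=\xi_{12}\psi-a_{12}\eta$ on $Y$ is closed of degree $7$. By Lemma~\ref{lem:FY}(iii), we can write $\rho=\iota\sigma+d\lambda$ with $\sigma$ closed.

On $U_2\cap U_3$ the points $x_1,x_2,x_3$ lie in distinct orbits, so $\eta$ pulls back to this set. On $W$ we then have
\[
X_1X_2=d(u_1u_2\,\xi_{12}),\qquad X_2X_3=d(u_2u_3\,\eta).
\]
The corresponding representative of the Massey product is
\[
u_1u_2\,\xi_{12}\,X_3-(-1)^kX_1\,u_2u_3\,\eta=(-1)^k\,u_1u_2u_3\,\rho .
\]
The form $u_1u_2u_3\lambda$ is defined on all of $W$. Hence this representative is cohomologous to $\pm\iota_1u_1u_2u_3\sigma$, which proves (i).

By \eqref{eq:e}, the class $e^*\rho$ lies in the Massey product $\langle a,b,vc\rangle$ in $F\times S^2$. So does $\iota v m$, by Proposition~\ref{prop:LS}. The indeterminacy of this product is
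\[
a\,H^5(F\times S^2)+H^3(F\times S^2)\,vc ,
\]
which by Lemma~\ref{lem:FY}(i) is spanned by $\iota va$ and $\iota vc$. Therefore
\[
\iota\, e^*\sigma=e^*\rho=\iota v m',
\]
where $m'-m$ is a linear combination of $a$ and $c$. Finally, $H^4(F\times S^2)=vH^2(F)$, and multiplication by $\iota$ is injective on this group. This proves (ii).
\end{proof}

\subsection*{A family of configurations}

Let
\[
E=F\times S^2\times S^{3k-4}\times S^{3k-4}\times S^{3k-4}.
\]
We view the $i$th of the last three factors as the unit sphere in $(\R^3)^{k-1}$, with coordinates $w_l\in\R^3$ indexed by the $k-1$ elements $l\neq i$ of $S_i\cup\{i'\}$. Let $t_i\in H^{3k-4}(E)$ be its volume class.

Define $\varphi\colon E\to W$ as follows. Let $(x_1,x_2,x_3)=e(x,y,w)$, and put
\[
x_l=x_i\oplus\varepsilon^2w_l\qquad\text{for } l\in S_i\cup\{i'\},\ l\neq i .
\]
Place the remaining $n-3k$ points at $x\oplus 2\varepsilon w_0,\ x\oplus3\varepsilon w_0,\dots$, where $w_0$ is a fixed unit vector. If the function $\varepsilon$ is small enough, two coordinates can share an orbit only when they belong to the same set $S_i\cup\{i'\}$ and are equal. The $k$ points of such a set are never all equal. So $\varphi$ does take values in $W$.

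\begin{lem}\label{lem:restrict}
In $H^*(E)$ we have $\varphi^*\iota_1=\iota$, and
\[
\varphi^*X_1=\pm t_1a,\qquad \varphi^*X_3=\pm t_3vc,\qquad \varphi^*\Omega=\pm t_1t_2t_3\,v\,m' .
\]
Moreover, $\varphi^*$ vanishes on $H^{3k-5}(W)$ and on $H^{3k-3}(W)$.
\end{lem}

\begin{proof}
The map $\varphi$ is transverse to $N_i$. The preimage of $N_i$ is obtained by replacing the $i$th sphere $S^{3k-4}$ with the $2$-sphere on which only $w_{i'}$ is nonzero. By Lemma~\ref{lem:FY}(ii), the class $\omega_{ii'}$ restricts on this preimage to the volume class of that $2$-sphere. The class $\varphi^*u_i$ is the Gysin image of this restriction, so $\varphi^*u_i=\pm t_i$.

The composite of $\varphi$ with $(x_1,x_2,x_3)$ is the projection to $F\times S^2$ followed by $e$. The displayed formulas now follow from \eqref{eq:e} and Proposition~\ref{prop:massey}(ii).

Every coordinate of $\varphi$ is homotopic to a map which factors through $F$. Since $H^6(F)=0$, the product of any two of the classes $\varphi^*\iota_i$ is zero. As $k-1\geq2$, the last assertion follows from Lemma~\ref{lem:low}.
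\end{proof}

\subsection*{Gottlieb elements}

\begin{proof}[Proof of Theorem~\ref{thm:gottlieb}]
If $p=1$, then $W$ is the space $C^k_n(S^3)$, condition (i) holds, and the next paragraph applies with $G$ trivial. So we may assume $p\geq2$ in the rest of the proof.

Suppose that (i) holds. Since $L(p,-q)$ is diffeomorphic to $L(p,q)$, we may take $q=1$. Then $G$ acts on $S^3$ by left quaternion multiplication. Simultaneous right multiplication on all coordinates defines an action of $S^3$ on $W$. Its orbit map has degree one on each coordinate, so it is a nonzero Gottlieb element of $\pi_3(W)=\Z^n$. This gives (ii), and rationalizing gives (iii).

It remains to show that (iii) fails when $q\not\equiv\pm1$. Changing the sign of $q$ if necessary, we may assume that $2\leq q<p/2$. We identify $H^*(W_\Q)$ with $H^*(W)$, together with its Massey products, and regard $\varphi$ as a map to $W_\Q$.

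Suppose that $\mu\colon S^3\times W_\Q\to W_\Q$ exhibits a nonzero Gottlieb element $\gamma=(\gamma_1,\dots,\gamma_n)\in\Q^n$. After permuting coordinates, we may assume that $\gamma_1\neq0$. Let $s$ be the volume class of $S^3$, and define $\theta\colon H^*(W)\to H^{*-3}(W)$ by
\[
\mu^*x=1\times x+s\times\theta(x).
\]
Then $\theta$ is a derivation, and $\theta(\iota_1)=\gamma_1$.

Consider the two maps $S^3\times E\to W_\Q$ given by
\[
\Phi=\mu\circ(1\times\varphi),\qquad \Psi=\varphi\circ\mathrm{pr}_E .
\]
For every class $x$ we have $\Phi^*x-\Psi^*x=s\times\varphi^*\theta(x)$. The classes $\theta(X_1)$ and $\theta(X_2)$ have degree $3k-5$, and $\theta(X_3)$ has degree $3k-3$. By Lemma~\ref{lem:restrict}, it follows that
\[
\Phi^*X_i=\Psi^*X_i=1\times\varphi^*X_i\qquad(i=1,2,3).
\]
By Proposition~\ref{prop:massey}(i), the classes $\Phi^*(\iota_1\Omega)$ and $\Psi^*(\iota_1\Omega)$ therefore belong, up to a common sign, to one and the same Massey product. Their difference lies in the ideal generated by $1\times\varphi^*X_1$ and $1\times\varphi^*X_3$. Taking the coefficient of $s$, we find that $\varphi^*\theta(\iota_1\Omega)$ lies in the ideal $(t_1a,\;t_3vc)$ of $H^*(E)$.

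On the other hand, $\theta(\iota_1\Omega)=\gamma_1\Omega-\iota_1\theta(\Omega)$. So Lemma~\ref{lem:restrict} yields
\[
\gamma_1\,t_1t_2t_3\,v\,m'\in(t_1a,\;t_3vc,\;\iota).
\]
The ring $H^*(E)$ is a free $H^*(F)$-module on the square-free monomials in $t_1,t_2,t_3,v$. Comparing coefficients of $t_1t_2t_3v$ shows that $\gamma_1m'$ lies in the ideal $(a,c,\iota)$ of $H^*(F)$. In degree $2$ this ideal is spanned by $a$ and $c$. Since $\gamma_1\neq0$, this contradicts Proposition~\ref{prop:massey}(ii).
\end{proof}

\section{Homotopy invariance for few points}\label{sec:few}

Theorem~\ref{thm:positive} follows from a statement about complements of polyhedra below the middle dimension. The main step in its proof moves the inverse image of one polyhedron into a regular neighborhood of the other. Schultz uses this step for fixed point sets in \cite[Proposition~5.2]{Sc}. The statement can also be obtained from Klein's unknotting theorem for Poincar\'e embeddings \cite{Kl}. We include a direct proof.

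\begin{prop}\label{prop:complement}
Let $P$ and $Q$ be closed connected PL manifolds of dimension $D$. Let $A\subset P$ and $B\subset Q$ be compact subpolyhedra of dimension at most $\kappa$, where $2\kappa+3\leq D$. If a homotopy equivalence $f\colon P\to Q$ restricts to a homotopy equivalence $A\to B$, then $P-A\simeq Q-B$.
\end{prop}

\begin{proof}
By simplicial approximation and general position, $f$ is homotopic to a PL map $g$ for which $C=g^{-1}(B)$ has dimension at most $\kappa$. Let $Z\to P$ be the fibration whose fiber over $x$ is the space of paths in $Q$ from $g(x)$ to $B$. Since $g$ is a homotopy equivalence, so is the endpoint map $Z\to B$.

Constant paths define a section $s_C$ over $C$. The homotopy from $g$ to $f$ defines a section over $A$, which extends to a section $s_R$ over a regular neighborhood $R$ of $A$. By the hypothesis on $f$, the map $s_R\colon R\to Z$ is a homotopy equivalence.

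\emph{Step 1: engulfing $C$.} There is a homotopy $C\times I\to Z$ from $s_C$ to a map into $s_R(\Int R)$. Since $2(\kappa+1)<D$, we may deform it, fixing $C\times 0$ and keeping $C\times 1$ in $s_R(\Int R)$, so that its projection to $P$ is a PL embedding. This gives a cylinder $K\cong C\times I$ in $P$ with $C\times0=C$ and $C\times1\subset\Int R$. It also gives a section $s_K$ over $K$ which agrees with $s_C$ and $s_R$ on the two ends.

The cylinder collapses to $C\times1$. By the elementary engulfing lemma (see \cite{Ru}), there is an ambient isotopy of $P$, fixed on $C\times1$, which carries $R$ to a submanifold $R'$ with $K\subset\Int R'$. Lifting the isotopy transports $s_R$ to a section $s'$ over $R'$. This section is again a homotopy equivalence, and we may take it to be unchanged over $C\times1$.

The sections $s'|K$ and $s_K$ agree over a deformation retract of $K$, so they are vertically homotopic. By homotopy extension, we may assume that $s'|C=s_C$. In other words, $g|R'$ is homotopic relative to $C$ to a homotopy equivalence $\phi\colon R'\to B$.

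\emph{Step 2: comparing complements.} Since $C\subset\Int R'$, the map $g$ sends $P_0=P-\Int R'$ into $Q-B$. We have $P_0\simeq P-A$. The codimensions are at least $3$, so $P_0$ and $Q-B$ have the same fundamental groups as $P$ and $Q$. By the five lemma and Whitehead's theorem, it is enough to show that
\[
g_*\colon H_*(P,P_0;g^*\mathcal L)\longrightarrow H_*(Q,Q-B;\mathcal L)
\]
is an isomorphism for every local system $\mathcal L$ on $Q$.

Let $\mathcal L'$ be the tensor product of $\mathcal L$ with the orientation system. Cap products with the twisted fundamental classes identify the two groups with $H^{D-*}(R';g^*\mathcal L')$ and $H^{D-*}(B;\mathcal L')$. The homotopy of Step 1 gives an isomorphism
\[
\phi^*\colon H^*(B;\mathcal L')\longrightarrow H^*(R';g^*\mathcal L'),
\]
and $\phi^*y$ restricts to $g^*y$ on $C$. The map $g_*$ factors through $H_*(P,P-C;g^*\mathcal L)$. Hence, by naturality of cap products,
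\[
g_*(\phi^*y\cap[P])=g_*(g^*y\cap[P])=\pm\,y\cap[Q].
\]
Thus $g_*$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
The result is clear if $n<k$. It is also clear if the common dimension $m$ of $M$ and $N$ is at most $2$, since the manifolds are then homeomorphic. So assume that $n\geq k$ and $m\geq3$.

Triangulate $M$ and $N$. Let $A\subset M^n$ and $B\subset N^n$ be the sets of points with at least $k$ equal coordinates. They are subpolyhedra of dimension $\kappa=(n-k+1)m$, and
\[
nm-2\kappa=(2k-2-n)m\geq3 .
\]
Maps and homotopies applied to each coordinate preserve these subsets. So the $n$th power of a homotopy equivalence $M\to N$ restricts to a homotopy equivalence $A\to B$, and Proposition~\ref{prop:complement} applies.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection*{The intermediate range}

Each factor of our Massey product uses a separate cluster of $k$ points, which accounts for the bound $n\geq3k$. The general position argument stops at $n=2k-2$, where the removed set reaches the middle dimension. For $k\geq 3$ we do not know the least $n$ for which invariance fails. Our results place it between $2k-2$ and $3k$.

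\subsection*{Other manifolds}

The Gottlieb criterion separates $L(p,1)$ from the other lens spaces, but it does not compare two lens spaces with $q\not\equiv\pm1$. It is natural to ask whether $C^k_n(L(p,q))$ determines $L(p,q)$ up to diffeomorphism when $n\geq3k$. Our argument also depends on the fundamental group, and it gives no information about simply connected manifolds when $n\geq2k-2$.

\end{document}
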